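\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\sP}{\mathscr P}
\newcommand{\sB}{\mathscr B}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\bh}{\mathbf h}
\newcommand{\fd}{\mathfrak d}
\newcommand{\gw}{\omega}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Local-Global for Soddy Sphere Packings]{An Elementary Proof of the Local-Global Principle for Integral Soddy Sphere Packings}
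\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sP$ be a primitive integral Soddy sphere packing. Kontorovich's local-global theorem says that a large integer is a bend of $\sP$ as soon as it is congruent to a bend modulo every $q$. We give a short, self-contained proof that needs no arithmetic groups, no local densities, and no asymptotic formula for quaternary forms. The threshold obtained is effective, and is polynomial in the least positive bend prime to $3$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Start with five mutually tangent spheres in $\R^3$, touching at distinct points, one of which encloses the rest. If any of the five is discarded, the remaining four can be completed to a mutually tangent configuration in exactly one other way. Call this operation an \emph{exchange}. The spheres produced by all finite sequences of exchanges make up a (bounded) \emph{Soddy sphere packing} $\sP$. Each sphere has a \emph{bend}, the reciprocal of its radius, taken with a minus sign for the enclosing sphere. Soddy \cite{Sod37} noticed that the bends can all be integers. The packing is then \emph{integral}, and it is \emph{primitive} if the bends have no common prime factor.

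Which integers occur in such a packing? Write $\sB$ for its set of bends. For example, there is a packing $\sP_0$ with
\[
\sB=\{-11,\,21,\,25,\,27,\,28,\,34,\,36,\,40,\,42,\,43,\,\dots\},
\]
and none of these is $\equiv2\pmod 3$. Obstructions of this kind go back to Boyd \cite{Boy73}. Following \cite{Kon19}, an integer is \emph{represented} if it lies in $\sB$, and \emph{admissible} if for each $q\ge1$ it is congruent modulo $q$ to an element of $\sB$. Our purpose is to give a new proof of the main theorem of Kontorovich \cite{Kon19}.

\begin{thm}[The Local-Global Theorem]\label{thm:main}
For every primitive integral Soddy sphere packing $\sP$, one can effectively compute a number $N_0$ such that all admissible $n>N_0$ are represented.

In fact one may take $N_0=Cb_0^{\,C}$, where $b_0$ is the least positive bend prime to $3$, and $C$ is an effective absolute constant.
\end{thm}

The first assertion is the theorem of \cite{Kon19}, and the second is a by-product of our argument.

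The proof in \cite{Kon19} extends an observation of Sarnak \cite{Sar07} on circle packings. To a sphere of bend $b$ it attaches a binary Hermitian form $f$ over the Eisenstein integers, such that primitive values of $f-b$ are bends. For this, the stabilizer of the sphere is related to a congruence group through the spin homomorphism and a comparison of hyperbolic volumes. Kloosterman's asymptotic formula for quaternary forms is then quoted, and M\"obius inversion leads to three types of local factors, which are analyzed at good and bad primes. Dias \cite{Dia14} and Nakamura \cite{Nak14} follow the same plan for orthoplicial packings, and Jones \cite{Jon24} develops the circle method with a view to more general ones.

We keep the form $f$ and the M\"obius inversion, and replace the rest as follows.
\begin{enumerate}
\item The link between bends and values of $f$ comes directly from Euclid's algorithm.
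\item We never compute a main term. Given $m$, it is easy to write down many forms of the same determinant as $f$ with first coefficient $m$. By the pigeonhole principle, \emph{some} such form represents $m$ very often. Three short steps then show that \emph{any two} of these forms represent $m$ almost equally often.
\item The estimates are polynomial in $b$. So we may let the sphere depend on $n$, and choose $b$ coprime to $n$. This removes the analysis at bad primes. It also avoids an obstruction that affects a fixed choice of $b$, including the one made in \cite{Kon19} when the bends are $\equiv0,2\pmod3$; see Remark \ref{rmk:fixed}.
\end{enumerate}
Besides Soddy's relations and the basic arithmetic of the Eisenstein integers, we quote only Poisson summation, Parseval's identity, Dirichlet's approximation theorem, and the elementary estimates \eqref{eq:standard}. Unlike \cite{Kon19}, we obtain only a lower bound for the number of representations, and we make no attempt at good exponents.

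The individual devices have a history. The quadruples of vectors in \S\ref{sec:forms} are those of the Eisenstein version of Conway's topograph, due to Bestvina and Savin \cite[\S8]{BS12}. Related descriptions of packings are given by Stange \cite{Sta16} and Northshield \cite{Nor15}. Counting representations by roots of a congruence is Gauss's method for binary forms. Our comparison of two forms is, in modular language, a bound for the coefficients of a cusp form. Its first step is Hecke's bound (see \cite{Iwa97}), its second uses Kloosterman's elementary estimate \cite{Klo26}, and its third recovers one coefficient from sums over progressions, in the manner of Duke and Iwaniec \cite{DI90}. Finally, the idea of using a partial result to find a better base sphere is from \cite{Kon19}, where that sphere is chosen once and for all.

\subsection*{Notation}
Let $\gw=e^{\pi i/3}$ and $\cO=\Z[\gw]$, so that $\gw+\bar\gw=1$, $\gw^2+1=\gw$ and $\gw^3=-1$. Every complex number is within $1/\sqrt3$ of $\cO$, so $\cO$ is Euclidean. A vector in $\cO^2$ is \emph{primitive} if its coordinates are coprime in $\cO$, or equivalently, if it is the first vector of a basis of determinant $1$. We put $\Tr z=z+\bar z$ and $e(\alpha)=e^{2\pi i\alpha}$.

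The letter $p$ denotes a rational prime, $\tau$ the divisor function, and $\varphi$ Euler's function. Implied constants are effective, and absolute unless a subscript says otherwise. For $k\ge1$, $\eta>0$ and $P\ge2$ we have
\begin{equation}\label{eq:standard}
\varphi(k)\ge \frac k{\tau(k)},\qquad \tau(k)\ll_\eta k^\eta,\qquad \#\{p:P<p\le 2P\}\gg \frac P{\log P},
\end{equation}
the last being Chebyshev's bound.

\section{Preliminaries}

All the geometry we need is in the following classical relations.

\begin{thm}[\cite{Lac86,Sod36,Sod37}]
The bends of five mutually tangent spheres satisfy
\begin{equation}\label{eq:soddy}
(b_1+\dots+b_5)^2=3(b_1^2+\dots+b_5^2).
\end{equation}
Exchanging the fifth sphere replaces $b_5$ by the number $b_5'$ with
\begin{equation}\label{eq:exchange}
b_5+b_5'=b_1+b_2+b_3+b_4.
\end{equation}
\end{thm}

Fix a primitive integral packing $\sP$. By a \emph{quintuple} we mean the list of bends, in any order, of a configuration reached from the initial one by exchanges. Thus $\sB$ is the set of entries of quintuples. By \eqref{eq:exchange}, all quintuples have the same greatest common divisor, which is therefore $1$.

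\begin{lem}\label{lem:mod3}
There is a sign $\vep=\vep(\sP)=\pm1$ such that every quintuple is congruent modulo $3$ to a permutation of $(0,0,\vep,\vep,\vep)$.
\end{lem}

\begin{proof}
By \eqref{eq:soddy}, $3$ divides $\sum b_j$, and hence also $\sum b_j^2$. So the number of entries prime to $3$ is a multiple of $3$. It is not zero, so it is three. These three entries sum to $0$ modulo $3$, which forces them to be congruent. Finally, $b_5'=\sum b_j-2b_5\equiv b_5\pmod 3$, so exchanges change nothing modulo $3$.
\end{proof}

In particular, admissible numbers are $\equiv0$ or $\vep\pmod3$. Since only one sphere has negative bend, the number $b_0$ in Theorem \ref{thm:main} exists. We also record two standard facts about congruences.

\begin{lem}\label{lem:norm}
Let $(a,c)=1$, and if $3\mid c$ assume that $a\equiv1\pmod3$. Then $a\equiv|z|^2\pmod c$ for some $z\in\cO$.
\end{lem}

\begin{proof}
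We may assume that $c$ is a power of $p$. Modulo $p=2$ or $3$, take $z=1$. Modulo $p\ge5$, the sets $\{x^2\}$ and $\{a-3y^2\}$ each have $(p+1)/2$ elements, so they meet, and we take $z=x+y\sqrt{-3}$. A solution modulo $p^k$ lifts to one modulo $p^{k+1}$, because $|1+jp^k\gw|^2\equiv 1+jp^k\pmod{p^{k+1}}$ for $j\in\Z$.
\end{proof}

\begin{lem}[Kloosterman \cite{Klo26}]\label{lem:kloo}
Let $K(u,v)=\sum_{a\in(\Z/p)^\times}e\big((ua+va^{-1})/p\big)$. If $p\nmid u$, then $|K(u,v)|^4\le 3p^3$.
\end{lem}

\begin{proof}
The sum of $|K|^4$ over all pairs modulo $p$ is $p^2$ times the number of solutions in $(\Z/p)^\times$ of
\[
a_1+a_2=a_3+a_4,\qquad a_1^{-1}+a_2^{-1}=a_3^{-1}+a_4^{-1}.
\]
Either $a_1+a_2=a_3+a_4=0$, or else $a_1a_2=a_3a_4$ and so $\{a_1,a_2\}=\{a_3,a_4\}$. Hence there are at most $3(p-1)^2$ solutions. On the other hand, $K$ takes the same value at the $p-1$ distinct pairs $(ua,va^{-1})$.
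\end{proof}

\section{Bends as Primitive Values of Hermitian Forms}\label{sec:forms}

By a \emph{form} $f=[A,B,D]$ we mean a function on $\cO^2$ of the shape
\[
f(x,y)=A|x|^2+\Tr(Bx\bar y)+D|y|^2,\qquad A,D\in\Z,\quad B\in\cO.
\]
Its values are integers, and $f(zu)=|z|^2f(u)$ for $z\in\cO$ and $u\in\cO^2$. Two forms are \emph{equivalent} if they differ by a substitution in $\SL_2(\cO)$. Equivalent forms have the same determinant $\det f=AD-|B|^2$. Completing the square gives
\begin{equation}\label{eq:square}
Af(x,y)=|Ax+\bar By|^2+(\det f)\,|y|^2.
\end{equation}
Put $s=\Tr B$ and $t=\Tr(\gw B)$. The values of $f$ at $(1,0)$, $(0,1)$, $(1,1)$, $(\gw,1)$ are
\begin{equation}\label{eq:values}
A,\qquad D,\qquad A+D+s,\qquad A+D+t.
\end{equation}
For any complex $B$ we have $3|B|^2=s^2-st+t^2$, so
\begin{equation}\label{eq:det}
3(AD-|B|^2)=3AD-s^2+st-t^2.
\end{equation}

For $b\ge1$, let $\cH_b$ be the set of positive definite forms of determinant $b^2$ whose values have no common prime factor. If $\det f=b^2$ and $p$ divides the four numbers \eqref{eq:values}, then $p^2\mid 3b^2$ by \eqref{eq:det}. Therefore
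\begin{equation}\label{eq:content}
\text{a prime dividing all values of a form of determinant $b^2$ divides $b$.}
\end{equation}

The next proposition is a version of the main result of \cite[\S3]{Kon19}.

\begin{prop}\label{prop:bends}
For every positive $b\in\sB$ there is an $f\in\cH_b$ such that $f(u)-b\in\sB$ for all primitive $u\in\cO^2$.
\end{prop}

\begin{proof}
Take a quintuple $(b,b_2,\dots,b_5)$ with $b_2>0$, and put $y_j=b+b_j$. Choose $A,D\in\Z$ and $B\in\Q(\gw)$ so that the numbers \eqref{eq:values} are $y_2,y_3,y_4,y_5$. Expanding \eqref{eq:det} and then using \eqref{eq:soddy}, we find
\[
3(AD-|B|^2)=\frac12\Big(\sum y_j\Big)^2-\frac32\sum y_j^2=3b^2.
\]
So $B$ has integral norm as well as integral trace, and thus lies in $\cO$. The form $f=[A,B,D]$ has determinant $b^2$, and is positive definite by \eqref{eq:square}. By \eqref{eq:content}, a prime dividing all its values would divide the whole quintuple. Hence $f\in\cH_b$.

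Call a basis $(u,v)$ of $\cO^2$ \emph{good} if $b$ and the values of $f-b$ at the four vectors
\[
u,\qquad v,\qquad u+v,\qquad \gw u+v
\]
form a quintuple. The standard basis is good by construction. If $(u,v)$ is good, then so are the following three bases.
\[
\begin{array}{l|llll}
\text{basis}&\multicolumn{4}{l}{\text{its four vectors}}\\ \hline
(v,\ \gw u)& v& \gw u& \gw u+v& \gw(u+v)\\
(\gw^2u,\ u+v)& \gw^2u& u+v& \gw u+v& v\\
(\bar\gw u,\ v)& \bar\gw u& v& \bar\gw u+v& u+v
\end{array}
\]
Indeed, the first two rows list the old vectors up to order and units. In the third row, $\gw u+v$ has been replaced by $\bar\gw u+v$. Since $\gw+\bar\gw=1$, we have
\[
f(\gw u+v)+f(\bar\gw u+v)=f(u)+f(v)+f(u+v),
\]
and subtracting $2b$ turns this into the exchange rule \eqref{eq:exchange}.

By repeating the third move we may multiply $u$ by any unit. The first two moves then allow us to swap $u$ and $v$, and to add $u$ to $v$. As the units generate $\cO$ additively, we obtain all elementary operations on bases. By Euclid's algorithm every basis is good, which proves the proposition.
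\end{proof}

We next check that the forms in $\cH_b$ cannot be told apart by congruences.

\begin{lem}\label{lem:genus}
Let $3\nmid b$, $f\in\cH_b$ and $c\ge1$. After an invertible linear substitution on $(\cO/c\cO)^2$, we have $f\equiv|x|^2+b^2|y|^2\pmod c$.
\end{lem}

\begin{proof}
We may assume that $c$ is a power of $p$. Some primitive vector has value prime to $p$, so on passing to an equivalent form we may assume that $p\nmid A$. If $p=3$, then \eqref{eq:square} shows that $f$ takes both nonzero values modulo $3$. It does so at primitive vectors, since norms prime to $3$ are $\equiv1\pmod3$. So in this case we may also assume that $A\equiv1\pmod3$. Lemma \ref{lem:norm} now gives $z$ with $A|z|^2\equiv1\pmod c$, and \eqref{eq:square} becomes $f\equiv|z(Ax+\bar By)|^2+b^2|zy|^2$.
\end{proof}

\section{Proof of the Local-Global Theorem}

Theorem \ref{thm:main} will follow from two applications of the next result.

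\begin{thm}\label{thm:coprime}
There is an effective absolute constant $C_1\ge1$ with the following property. Let $b$ be a positive bend prime to $3$, and let $n\equiv0$ or $\vep\pmod3$. If $(n,b)=1$ and $n\ge C_1b^{360}$, then $n\in\sB$.
\end{thm}

For a positive definite form $f$, let $r_f(m)$ be the number of $u\in\cO^2$ with $f(u)=m$, and let $R_f(m)$ count the primitive ones. By Proposition \ref{prop:bends}, we need $R_f(n+b)>0$ for one particular $f\in\cH_b$. We first find many representations by a form over which we have no control, and then transfer them to $f$.

\begin{prop}\label{prop:some}
If $b,m\ge1$ and $(m,3b)=1$, then $R_g(m)\gg\varphi(m)/b^3$ for some $g\in\cH_b$.
\end{prop}

\begin{prop}\label{prop:all}
If $3\nmid b$ and $f,g\in\cH_b$, then for all $m\ge1$,
\[
|r_f(m)-r_g(m)|\ll b^9m^{24/25}.
\]
\end{prop}

\subsection{Proof of Proposition \ref{prop:some}}
The set $\cH_b$ has $O(b^3)$ equivalence classes. Indeed, take a basis of determinant $1$ whose first vector has the least positive value. Adding $z$ times the first vector to the second changes $B$ to $B+A\bar z$, so we can arrange that $|B|\le A/\sqrt3$. Since $A\le D$, we get $b^2\ge\frac23A^2$. This leaves $O(b^3)$ choices of $(A,B)$, and these determine $D$.

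By Lemma \ref{lem:norm}, the norm is a surjective homomorphism $(\cO/m\cO)^\times\to(\Z/m)^\times$. The first group has order at least $\varphi(m)^2$, as at most two primes of $\cO$ lie above each $p$. Hence at least $\varphi(m)$ classes $B$ modulo $m$ satisfy $|B|^2\equiv-b^2\pmod m$. A representative of each class gives a form
\[
\big[\,m,\ B,\ (|B|^2+b^2)/m\,\big],
\]
which lies in $\cH_b$ by \eqref{eq:square} and \eqref{eq:content}.

It follows that $\gg\varphi(m)/b^3$ of these forms are equivalent to a single $g\in\cH_b$. Write each of them as $g(xu+yv)$ with $\det(u,v)=1$. Then $u$ is primitive and $g(u)=m$. Moreover, $u$ determines $v$ up to adding a multiple of $u$, and so determines $B$ modulo $m$. The vectors $u$ are therefore distinct. \qed

\subsection{Proof of Proposition \ref{prop:all}}
Identify $\cO^2$ with $\Z^4$ using the basis $1,\gw$ of $\cO$. Then $f(\bx)=\frac12\bx^tH\bx$ for a symmetric integer matrix $H$. By \eqref{eq:square}, $f$ is obtained from $|x|^2+|y|^2$ by a complex substitution of determinant $b$, hence of real determinant $b^2$. So
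\[
\Delta:=\det H=9b^4 .
\]
Put $f^*(\bh)=\frac12\bh^tH^{-1}\bh$, and define
\[
\theta_f(\alpha)=\sum_{\bx\in\Z^4}e^{-2\pi f(\bx)/m}e(\alpha f(\bx)),\qquad
G_f(a,c;\bh)=\sum_{\bx\bmod c}e\Big(\frac{af(\bx)+\bh\cdot\bx}{c}\Big).
\]
Let $\alpha=a/c+\beta$ with $(a,c)=1$, and set $w=1/m-i\beta$. Poisson summation for the Gaussian $e^{-2\pi wf}$, on each residue class modulo $c$, gives
\begin{equation}\label{eq:poisson}
\theta_f(\alpha)=\frac{1}{\sqrt\Delta\,c^4w^2}\sum_{\bh\in\Z^4}G_f(a,c;\bh)\exp\Big(-\frac{2\pi f^*(\bh)}{c^2w}\Big).
\end{equation}
We use this with two crude bounds:
\begin{equation}\label{eq:crude}
|G_f(a,c;\bh)|\le c^2\sqrt\Delta,\qquad\quad
\sum_{\bh\ne0}e^{-2\pi\lambda f^*(\bh)}\ll\frac{\Delta^2}{\lambda^2}\quad(\lambda>0).
\end{equation}
For the first, expanding the square gives $|G_f|^2\le c^4\,\#\{\bz\bmod c:H\bz\equiv0\}\le c^4\Delta$. For the second, $2\Delta f^*$ is integer-valued, so the points of $\Z^4$ are $1$-separated in the Euclidean norm $\sqrt{2\Delta f^*}$. Hence for every $X>0$ there are $O(\Delta^2X^2)$ nonzero $\bh$ with $f^*(\bh)\le X$, and partial summation gives the bound.

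Now put $d_k=r_f(k)-r_g(k)$ and
\[
E(\alpha)=\theta_f(\alpha)-\theta_g(\alpha)=\sum_{k\ge1}d_k\,e^{-2\pi k/m}e(k\alpha).
\]
By Lemma \ref{lem:genus}, $G_f(a,c;0)=G_g(a,c;0)$. So whenever we expand $E$ by \eqref{eq:poisson}, \emph{the terms with $\bh=0$ cancel}.

\medskip\noindent\emph{Step 1: the mean square.}
By Dirichlet's approximation theorem, every real $\alpha$ can be written as above with $c\le\sqrt m$ and $|\beta|\le1/(c\sqrt m)$. Then $c^2|w|^2\le2/m$. Apply \eqref{eq:crude} with $\lambda=\operatorname{Re}\big(1/(c^2w)\big)=1/(mc^2|w|^2)$ to get
\begin{equation}\label{eq:sup}
|E(\alpha)|\ll\frac{1}{c^2|w|^2}\cdot\frac{\Delta^2}{\lambda^2}=\Delta^2m^2c^2|w|^2\ll\Delta^2m.
\end{equation}
Using this with $2m$ in place of $m$, Parseval's identity yields
\begin{equation}\label{eq:meansq}
\sum_{k\ge1}d_k^2\,e^{-2\pi k/m}\ll\Delta^4m^2.
\end{equation}
In particular $|d_m|\ll b^8m$. This suffices if $m\le b$ or if $m$ is below an absolute constant, so we may assume that $m>b$ and that $m$ is large.

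\medskip\noindent\emph{Step 2: sums over progressions.}
We claim that for every prime $p\nmid6bm$,
\begin{equation}\label{eq:prog}
\sum_{k\equiv m\ (\mathrm{mod}\ p)}d_k\,e^{-2\pi k/m}
=\frac1p\sum_{a\bmod p}e\Big(-\frac{am}p\Big)E\Big(\frac ap\Big)
\ll\Delta^2\Big(\frac mp+p^{7/4}\Big).
\end{equation}
The term $a=0$ is covered by \eqref{eq:sup}. For the others, use \eqref{eq:poisson} with $c=p$ and $w=1/m$. Since $p\nmid2\Delta$, we may read $f^*(\bh)$ modulo $p$ and complete the square:
\[
G_f(a,p;\bh)=G_f(a,p;0)\,e\big(-a^{-1}f^*(\bh)/p\big).
\]
Also $G_f(a,p;0)=G_f(1,p;0)$, because $a\equiv|z|^2\pmod p$ by Lemma \ref{lem:norm}, and $|z|^2f(u)=f(zu)$. So for each $\bh$, the sum over $a$ produces the Kloosterman sum $K(-m,-f^*(\bh))$. The same holds for $g$. By Lemma \ref{lem:kloo} and \eqref{eq:crude} with $\lambda=m/p^2$, the terms with $\bh\ne0$ contribute
\[
\ll\frac1p\cdot\frac{m^2}{\sqrt\Delta\,p^4}\cdot p^2\sqrt\Delta\cdot p^{3/4}\cdot\frac{\Delta^2p^4}{m^2}=\Delta^2p^{7/4},
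\]
as claimed.

\medskip\noindent\emph{Step 3: isolating $d_m$.}
All these progressions contain $m$, while any other integer lies in very few of them. Let $P=m^{6/11}$, and let $\Pi$ be the set of primes in $(P,2P]$ not dividing $6bm$. As $bm<P^4$, at most three primes are excluded, so $|\Pi|\gg P/\log m$ by \eqref{eq:standard}.

For $k\ne m$, let $W(k)$ be the number of $p\in\Pi$ dividing $k-m$. Then $m^{W(k)/2}\le|k-m|\le me^{k/m}$, so $W(k)\ll1+k/m$. By Cauchy--Schwarz and \eqref{eq:meansq},
\[
\sum_{k\ne m}W(k)\,|d_k|\,e^{-2\pi k/m}\ll m^{1/2}\cdot\Delta^2m.
\]
Sum \eqref{eq:prog} over $p\in\Pi$. The term $d_me^{-2\pi}$ occurs $|\Pi|$ times, and we have just bounded all the others. Dividing by $|\Pi|$ gives
\[
|d_m|\ll\Delta^2\Big(\frac mP+P^{7/4}+\frac{m^{3/2}\log m}{P}\Big)\ll b^8m^{21/22}\log m.
\]
Since $21/22<24/25$, the proposition follows. \qed

\subsection{Proof of Theorem \ref{thm:coprime}}
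Put $m=n+b$. By Lemma \ref{lem:mod3} we have $b\equiv\vep$, so $m\equiv\vep$ or $2\vep\pmod3$. Hence $(m,3b)=1$. Take $f$ from Proposition \ref{prop:bends} and $g$ from Proposition \ref{prop:some}. M\"obius inversion over the ideals $\fd$ of $\cO$, all of which are principal, gives
\[
R_f(m)=\sum_{N\fd\,\mid\, m}\mu(\fd)\,r_f(m/N\fd),
\]
where $N\fd$ is the norm, and likewise for $g$. At most $\tau(d)$ ideals have norm $d$, so the sum has at most $\tau(m)^2$ terms. Propositions \ref{prop:some} and \ref{prop:all} now give
\[
R_g(m)\gg\frac{m}{b^3\tau(m)},\qquad |R_f(m)-R_g(m)|\ll b^9\tau(m)^2m^{24/25}.
\]
So $R_f(m)>0$ once $m^{1/25}\tau(m)^{-3}$ exceeds a certain absolute multiple of $b^{12}$. By \eqref{eq:standard} we have $m^{1/25}\tau(m)^{-3}\gg m^{1/30}$, so this holds for $m\ge C_1b^{360}$ with a suitable $C_1$. Then $n=m-b\in\sB$ by Proposition \ref{prop:bends}. \qed

\subsection{Proof of Theorem \ref{thm:main}}
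Let $n\ge1$ be admissible, so that $n\equiv0$ or $\vep\pmod3$. Put $k=nb_0$ and $T=\tau(k)^2+1$. By inclusion--exclusion, among any $T$ consecutive terms of the progression $\vep\bmod 3$, the number coprime to $k$ is at least
\[
T\,\frac{\varphi(k)}k-\tau(k)\ \ge\ \frac T{\tau(k)}-\tau(k)\ >\ 0.
\]
So there is an integer $b\equiv\vep\pmod3$, coprime to both $n$ and $b_0$, with
\[
C_1b_0^{360}\le b\le C_1b_0^{360}+3T.
\]
Theorem \ref{thm:coprime}, applied to the bend $b_0$, shows that $b$ is a bend.

By \eqref{eq:standard}, $b\ll b_0^{360}\tau(n)^2\ll b_0^{360}n^{1/720}$. Hence $n\ge C_1b^{360}$ as soon as $n>Cb_0^{\,C}$, for a suitable effective absolute constant $C$. Theorem \ref{thm:coprime}, now applied to the bend $b$, shows that $n$ is a bend. \qed

\begin{rmk}\label{rmk:fixed}
When $\vep=-1$, the bend $b$ in this argument has to vary with $n$. Indeed, any positive $b\equiv-1\pmod3$ is exactly divisible by an odd power of some prime $p\equiv2\pmod3$, and so is not a norm modulo $b^2$. By Lemma \ref{lem:genus}, every value of $f\in\cH_b$ is a norm modulo $b^2$. Thus $f-b$ misses all multiples of $b^2$, and no finite set of such $b$ accounts for all large admissible numbers.

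In \S4 of the arXiv version of \cite{Kon19}, the case $\vep=-1$ is treated with one bend $b$ equal to twice an odd prime, while the $2$-adic computation is written out for odd $b$. For that choice of $b$, the values of $f$ are never $\equiv2\pmod4$, so $f-b$ misses every multiple of $4$. These integers therefore need a further argument, which the proof above supplies.
\end{rmk}

\subsection{Explicit Examples}
The packing $\sP_0$ has $\vep=1$ and $b_0=25$. From the quintuple $(25,21,-11,27,28)$, Proposition \ref{prop:bends} produces $f=[46,\,-5+2\gw,\,14]$, of determinant $644-19=25^2$. The values $f(\gw^j,1)-25$ for $j=0,\dots,5$ are the bends $27$, $28$, $36$, $43$, $42$, $34$.

For Remark \ref{rmk:fixed}, take the packing with quintuple $(2,2,-1,3,3)$, which has $\vep=-1$. The bend $b=2$ gives $f-b=4|x|^2+|y|^2-2$, which is never divisible by $4$. One exchange leads to $(5,2,-1,3,3)$. The bend $b=5$ gives $f=[7,\,-2+\gw,\,4]$, and now $f(1,2-\gw)-5=8$.

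\end{document}
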